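\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\DCF}{\mathrm{DCF}_0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Haf}{H^{\mathrm{af}}}
\newcommand{\Hwm}{H^{\mathrm{wm}}}
\newcommand{\e}{\epsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}[lemma]

\title{Asymptotic Freedom beyond Scatteredness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chevalier and Hrushovski proved that a piecewise interpretable Hilbert space generated by a scattered set is an orthogonal sum of asymptotically free components. We replace scatteredness by a necessary and sufficient condition: precompactness of orbits under a canonical group of reflections. For a complete type, scatteredness turns out to be finiteness of the same orbits. The new condition holds for every interpretable Hilbert space in a theory of finite $\SU$-rank, and it can fail in differentially closed fields. We also determine which sets of values of the inner product force it. Finally, we construct an $\omega$-categorical metric structure whose automorphism group is not of type I. This answers negatively, in the sense of Mackey, the question whether unitary representations of such groups can be classified.
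\end{abstract}

\maketitle

\tableofcontents

In this paper, we determine when a Hilbert space interpreted in a first-order theory $T$ decomposes into asymptotically free components. We use the framework of Chevalier and Hrushovski \cite{CH}, in which the Hilbert space $H$ is a direct limit of imaginary sorts with a definable inner product. A type $q$ in $H$ is \emph{asymptotically free} if any two of its realisations are orthogonal or lie in each other's bounded closure. A type-definable set $p$ in $H$ is \emph{scattered} if its weak closure is locally compact for the norm.

The main theorem of \cite{CH} says that the subspace $H_p$ generated by a scattered set $p$ is an orthogonal sum of subspaces generated by asymptotically free complete types. It generalises Tsankov's classification of the unitary representations of oligomorphic groups \cite{Ts}. The authors of \cite{CH} remark that they know no weaker general hypothesis for their theorem. They also leave open the classification problem for $\omega$-categorical structures in continuous logic. We address both points.

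For a set of parameters $A$, let $P_A$ be the orthogonal projection onto $H\cap\bdd(A)$. Let $W$ be the group generated by all the reflections $2P_A-1$. Say that a vector $v$ has the \emph{chain condition} if $P_{A_n}v$ is eventually constant whenever $A_0\supseteq A_1\supseteq\cdots$. Our central result is Theorem \ref{thm:main}:

\begin{quote}
\emph{Let $p$ be any type-definable set in a piecewise interpretable Hilbert space. Then $H_p$ is an orthogonal sum of subspaces generated by asymptotically free complete types if and only if every realisation of $p$ has a precompact $W$-orbit. This holds if and only if every realisation of $p$ is a limit of vectors with the chain condition.}
\end{quote}

Theorem \ref{thm:scattered} locates the theorem of \cite{CH} within this statement. Realisations of a scattered set have \emph{finite} $W$-orbits, and for complete types the converse holds. As a by-product we answer the question about foundation ranks which closes \cite{Ch}.

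The criterion allows us to drop every hypothesis on the Hilbert space in a large class of theories. This is Theorem \ref{thm:finiterank}:

\begin{quote}
\emph{In a supersimple theory of finite $\SU$-rank, every piecewise interpretable Hilbert space is an orthogonal sum of subspaces generated by asymptotically free complete types.}
\end{quote}

\noindent This applies to algebraically closed fields, pseudofinite fields, structures of finite Morley rank and the measurable structures of \cite{MS}. It fails at rank $\omega$, already in differentially closed fields.

The basic examples of scattered sets in \cite{CH} are those on which the inner product takes finitely many values. Theorem \ref{thm:range} shows that it is enough for the nonnegative values to be well-ordered, and that no weaker condition on the set of values will do.

For $\omega$-categorical theories in continuous logic, asymptotic freedom is too much to ask, as the theory of Hilbert spaces shows. One could still hope to classify the unitary representations by other means. Theorem \ref{thm:typeI} shows that this is impossible in the usual sense: there is a Roelcke precompact Polish group which is not of type I. To our knowledge no such group was known.

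The closest earlier work is \cite{CH} and its sequel \cite{Ch}. These papers order the weak closure of $p$ by iterating the projections $P_A$. It is shown in \cite{Ch} that the projections commute when this order is well-founded, and with the argument of \cite{CH} this yields the decomposition. So the sufficiency of well-foundedness is implicit there. What we add to it is Proposition \ref{prop:unfold}, which replaces arbitrary iterated projections by nested ones and so brings the ranks of $T$ to bear. Barritault, Jahel and Joseph \cite{BJJ} deduce a classification from commutation of the projections for permutation groups without algebraicity. In our setting, some commutation is not the whole story; see the remarks after Theorem \ref{thm:range}. The splitting into a compact and a weakly mixing part is a classical idea of Jacobs, de Leeuw and Glicksberg \cite{dLG}. The construction of Section \ref{sec:reps} is a nonsingular variant of the randomised groups of Ibarluc\'ia \cite{Ib17}, and it is modelled on the group of nonsingular transformations and its representations, for which see \cite{BT,Ne}.

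\medskip
\begin{center}
\emph{Structure of the Paper}
\end{center}
\medskip

Section \ref{sec:proj} fixes the setting and studies the projections $P_A$. In Section \ref{sec:structure} we prove the structure theorem, compare it with scatteredness, and apply it to theories of finite rank. Section \ref{sub:counter} contains the counterexample in differentially closed fields. Section \ref{sec:reps} treats $\omega$-categorical metric structures and can be read on its own.

\section{Projections in Interpretable Hilbert Spaces}\label{sec:proj}

\emph{This section recalls the setting and establishes two standard properties of the projections onto bounded closures. We then show that any sequence of successive projections can be imitated by a decreasing chain of parameter sets.}

\subsection{Basic definitions}

Let $T$ be a complete theory in continuous logic. Classical theories are a special case. A \emph{piecewise interpretable Hilbert space} in $T$, or \emph{interpretable} for short, assigns to each $M\models T$ a real Hilbert space $H(M)$. This space is a direct limit of imaginary sorts, called pieces, and the inner product between any two pieces is definable. After adding imaginaries, we identify the pieces with metric subspaces of $H(M)$. Any family of definable maps $S_i\times S_j\to\Rr$ which is positive-semidefinite on the disjoint union of the sorts $S_i$ is the inner product of an interpretable Hilbert space. See \cite[Section 1.1]{CH} for all this.

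\medskip
\noindent\textbf{Convention:} \emph{We work in a monster model $\Mon$ with all its imaginary sorts, and we write $H=H(\Mon)$. Sets of parameters are small. Type-definable sets have no parameters unless we say otherwise, and each lies in a single piece.}
\medskip

We write $x\equiv_A y$ if $x$ and $y$ have the same type over $A$, and we then call them conjugate over $A$. We use the following facts about bounded closure \cite[Section 10]{BBHU}. An element lies in $\bdd(A)$ if and only if its set of conjugates over $A$ is precompact. Otherwise it belongs to a nonconstant $A$-indiscernible sequence. A subset of $\bdd(A)$ which is type-definable over $A$ is compact. Finally, $\bdd$ is idempotent and models are $\bdd$-closed.

Put $H(A)=H\cap\bdd(A)$. This is the small closed subspace of vectors fixed by $\Aut(\Mon/\bdd(A))$. Let $P_A$ be the orthogonal projection onto it; in \cite{CH} this is written $P_{\bdd(A)}$. We have $gP_Ag^{-1}=P_{gA}$ for $g\in\Aut(\Mon)$. We will also use that
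\begin{equation}\label{eq:base}
w=P_Av\quad\text{implies}\quad w=P_wv,
\end{equation}
which holds because $w\in H(w)\subseteq H(A)$.

An \emph{invariant subspace} is a closed subspace $V$ of $H$ preserved by $\Aut(\Mon)$. We write $\Pi_V$ for the orthogonal projection onto $V$. The closed span $H_p$ of a type-definable set $p$ is an invariant subspace.

The next two lemmas are forms of the existence of nonforking extensions for the inner product; compare \cite[Section 2.1]{CH}. We include direct proofs.

\begin{lemma}\label{lem:ext}
Let $v\in H$ and let $A$ be a set of parameters.
\begin{enumerate}
\item $P_Av$ is in the weak closure of the set of conjugates of $v$ over $\bdd(A)$.
\item For every small $S\subseteq H$ there is $v'\equiv_{\bdd(A)}v$ with $v'-P_Av\perp S$.
\item $P_A$ commutes with $\Pi_V$ for every invariant subspace $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weak closure $K$ in (1) is weakly compact, so it has an element $w$ of least norm. Suppose that $w\notin H(A)$. Then $K$ contains a nonconstant indiscernible sequence $(w_i)$ of conjugates of $w$, and $\langle w_i,w_j\rangle$ has a constant value $c<\|w\|^2$ for $i\ne j$. A weak cluster point $z\in K$ of this sequence satisfies $\langle z,w_j\rangle=c$ for all $j$. Hence $\|z\|^2=c$, contrary to the choice of $w$. So $w\in H(A)$. The map $P_A$ is constant on the conjugates of $v$ over $\bdd(A)$, hence on $K$. Therefore $w=P_Aw=P_Av$.

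By (1), the conditions in (2) are approximately finitely satisfiable, so (2) follows by saturation. A closed subspace is weakly closed, so (1) gives $P_AV\subseteq V$. Since $P_A$ is self-adjoint, (3) follows.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $v\in H$ and let $A$ be a set of parameters.
\begin{enumerate}
\item There is an $A$-indiscernible sequence $(v_i)_{i<\omega}$ with $v_0=v$ and $\langle v_i,v_j\rangle=\|P_Av\|^2$ for $i\neq j$.
\item If $(v_i)_{i<\omega}$ are conjugates of $v$ over $A$ and $\langle v_i,v_j\rangle\le c$ for $i\ne j$, then $\|P_Av\|^2\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:ext}(2), choose $v_j\equiv_{\bdd(A)}v$ inductively so that $v_j-P_Av$ is orthogonal to all earlier $v_i$. Then $\langle v_j,v_i\rangle=\langle P_Av,v_i\rangle=\|P_Av\|^2$. Ramsey's theorem and compactness give an $A$-indiscernible sequence with the same properties, and we conjugate it over $A$ to start at $v$.

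(2) The vectors $P_Av_i$ are conjugates of $P_Av$ over $A$, so they lie in a compact set. Pass to a subsequence along which $P_Av_i\to y$ in norm and $v_i\to z$ weakly. Then $y=P_Az$, and
\[
\|P_Av\|^2=\|y\|^2\le\|z\|^2=\lim_j\lim_i\langle v_i,v_j\rangle\le c.\qedhere
\]
\end{proof}

\subsection{Descending chains}

\begin{definition}
A vector $v\in H$ has the chain condition if, for every sequence $A_0\supseteq A_1\supseteq\cdots$ of parameter sets, the sequence $(P_{A_n}v)$ is eventually constant.
\end{definition}

Since the projections are nested, it is equivalent to ask that the nonincreasing sequence $(\|P_{A_n}v\|)$ be eventually constant. In the next proposition the sets $B_k$ are unrelated to each other.

\begin{proposition}\label{prop:unfold}
Let $w_0\in H$ and let $w_{k+1}=P_{B_k}w_k$ for all $k<\omega$. Then there are sets $A_0\supseteq A_1\supseteq\cdots$ such that $\|P_{A_k}w_0\|=\|w_k\|$ for all $k$.
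\end{proposition}

\begin{proof}
We first build finite chains, starting from the far end.

\begin{claim}
For every $m$ there are $x_0,\dots,x_m$ such that $x_k\equiv w_k$ for $k\le m$ and $P_{\{x_{k+1},\dots,x_m\}}x_k=x_{k+1}$ for $k<m$.
\end{claim}

\begin{proof}[Proof of claim]
Put $x_m=w_m$. Suppose that $x_{k+1},\dots,x_m$ have been chosen. Let $u$ be the image of $w_k$ under an automorphism which sends $w_{k+1}$ to $x_{k+1}$. By \eqref{eq:base}, $P_{x_{k+1}}u=x_{k+1}$. Lemma \ref{lem:ext}(2) gives $x_k\equiv u$ with $x_k-x_{k+1}\perp H(x_{k+1},\dots,x_m)$.
\end{proof}

Now consider the following partial type in the variables $x_k$ and $y_{k,i}$, for $k,i<\omega$:
\begin{enumerate}
\item[(a)] $x_k\equiv w_k$ and $\langle x_k,x_{k+1}\rangle=\|w_{k+1}\|^2$;
\item[(b)] $y_{k,i}$ and $x_k$ have the same type over $\{x_l\mid l>k\}$, and $\langle y_{k,i},y_{k,j}\rangle\le\|w_{k+1}\|^2$ for $i\ne j$.
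\end{enumerate}
Every finite part of it is satisfiable, by the claim and Lemma \ref{lem:norm}(1). Realise it with $x_0=w_0$, and put $A_k=\{x_l\mid l\ge k\}$.

By (b) and Lemma \ref{lem:norm}(2), $\|P_{A_{k+1}}x_k\|\le\|x_{k+1}\|$. Since $x_{k+1}\in H(A_{k+1})$, condition (a) gives $\langle P_{A_{k+1}}x_k,x_{k+1}\rangle=\|x_{k+1}\|^2$. Together these force $P_{A_{k+1}}x_k=x_{k+1}$. As $P_{A_{k+1}}=P_{A_{k+1}}P_{A_k}$, induction gives $P_{A_k}w_0=x_k$ for all $k$.
\end{proof}

\section{Structure Theorems for Arbitrary Interpretable Hilbert Spaces}\label{sec:structure}

\emph{We now split an arbitrary interpretable Hilbert space into an asymptotically free part and a weakly mixing part, and characterise the first part in Theorem \ref{thm:main}. The rest of the section applies this characterisation and shows that the applications are sharp.}

\subsection{Free vectors}

Following \cite{CH}, a type-definable set $q$ in $H$ is \emph{asymptotically free} if for all $x,y\models q$, either $\langle x,y\rangle=0$ or $x\in\bdd(y)$.

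\begin{definition}
A vector $u\in H$ is free if $P_Au\in\{0,u\}$ for every $A$. We write $\Haf$ for the closed span of the free vectors and $\Hwm$ for its orthogonal complement.
\end{definition}

Both $\Haf$ and $\Hwm$ are invariant subspaces.

\begin{lemma}\label{lem:free}
A vector $u$ is free if and only if $\tp(u)$ is asymptotically free.
\end{lemma}

\begin{proof}
Suppose that $u$ is free and that $x,y\models\tp(u)$ with $x\notin\bdd(y)$. Then $x$ is free and $P_yx\ne x$. So $P_yx=0$ and $\langle x,y\rangle=0$.

Conversely, suppose that $\tp(u)$ is asymptotically free and that $P_Au\ne u$. Take $u'\equiv_{\bdd(A)}u$ with $u'-P_Au\perp H(u)$. If $u'\in H(u)$, then $\|u'\|^2=\langle P_Au,u'\rangle=\|P_Au\|^2<\|u\|^2$, which is absurd. So $u'\notin\bdd(u)$, and $0=\langle u',u\rangle=\|P_Au\|^2$.
\end{proof}

For a $\bdd$-closed set $C$, let $H^C$ be the closed subspace of all $u$ such that $P_Au=u$ when $C\subseteq\bdd(A)$ and $P_Au=0$ otherwise. Its nonzero elements are exactly the nonzero free vectors $u$ with $\bdd(u)=C$. If $C\not\subseteq C'$, then $P_{C'}$ kills $H^C$ and fixes $H^{C'}$, so these spaces are orthogonal. Hence every $v\in\Haf$ has a unique orthogonal expansion with countably many nonzero terms $v^C\in H^C$, and
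\begin{equation}\label{eq:expansion}
v=\sum_Cv^C,\qquad P_Av=\sum_{C\subseteq\bdd(A)}v^C.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $V$ be an invariant subspace. Then $V=(V\cap\Haf)\oplus(V\cap\Hwm)$, and $V\cap\Haf$ is an orthogonal sum of subspaces $H_{q_\alpha}$, where each $q_\alpha$ is an asymptotically free complete type.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ext}(3), $\Pi_V$ sends free vectors to free vectors. So it preserves $\Haf$, and also $\Hwm$ since it is self-adjoint. This proves the first assertion.

Take a maximal family $(q_\alpha)$ of types of nonzero free vectors of $V$ such that the spaces $H_{q_\alpha}$ are pairwise orthogonal. Let $V'$ be the orthogonal complement of their sum in $V\cap\Haf$. It is an invariant subspace of $\Haf$. If $V'\ne0$, then $\Pi_{V'}u\ne0$ for some free $u$. The vector $\Pi_{V'}u$ is free, so its type could be added to the family. Hence $V'=0$, and Lemma \ref{lem:free} completes the proof.
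\end{proof}

\subsection{Reflections and the structure theorem}

\begin{definition}
The reflection group $W$ of $H$ is the group of orthogonal operators generated by the operators $2P_A-1$, as $A$ ranges over all sets of parameters.
\end{definition}

A subspace is $W$-invariant if and only if every $P_A$ preserves it. The group $W$ is normalised by $\Aut(\Mon)$.

\begin{proposition}\label{prop:reflection}
Let $v\in H$. The orbit $Wv$ is precompact if and only if $v\in\Haf$. It is finite if and only if $v$ is a finite sum of free vectors.
\end{proposition}

\begin{proof}
The orbit of a free vector $u$ is contained in $\{u,-u\}$. So a finite sum of free vectors has a finite orbit. Since $W$ acts by isometries, a limit of such sums has a precompact orbit.

For the converses, let $F\ne0$ be a finite-dimensional irreducible $W$-invariant subspace. We show that all its vectors are free. Take $0\ne u\in F$ and $g\in\Aut(\Mon/u)$. Then $gF$ is also $W$-invariant and $u\in F\cap gF$, so $gF=F$. Thus the conjugates over $u$ of any vector of $F$ form a bounded subset of $F$, which is precompact. This proves that
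\[
F\subseteq\bdd(u)\quad\text{for every nonzero }u\in F.
\]
Now suppose that $P_A$ does not vanish on $F$, and take $0\neq u\in P_AF\subseteq F\cap\bdd(A)$. Then $F\subseteq\bdd(u)\subseteq\bdd(A)$, so $P_A$ is the identity on $F$. Hence the vectors of $F$ are free.

Suppose that $Wv$ is precompact, and let $E$ be its closed span. The restrictions to $E$ of the elements of $W$ have compact closure in the strong operator topology. By the Peter--Weyl theorem, $E$ is an orthogonal sum of subspaces $F$ as above. So $v\in\Haf$. If $Wv$ is finite, then $E$ is finite-dimensional and the sum is finite.
\end{proof}

\begin{proposition}\label{prop:chain}
Every vector with the chain condition lies in $\Haf$.
\end{proposition}

\begin{proof}
Let $v$ have the chain condition, and let $w_0$ be its projection onto $\Hwm$. By Lemma \ref{lem:ext}(3), $w_0$ also has the chain condition. Suppose that $w_0\ne0$. The space $\Hwm$ is preserved by every $P_A$ and contains no nonzero free vector. So we can choose sets $B_k$ inductively such that
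\[
w_{k+1}:=P_{B_k}w_k\notin\{0,w_k\}.
\]
The norms $\|w_k\|$ are strictly decreasing. By Proposition \ref{prop:unfold}, $w_0$ does not have the chain condition, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be an interpretable Hilbert space in $T$ and let $p$ be a type-definable set in $H$. The following are equivalent:
\begin{enumerate}
\item $H_p$ is an orthogonal sum of subspaces $H_{q_\alpha}$, where each $q_\alpha$ is an asymptotically free complete type;
\item for every $v\models p$, the orbit $Wv$ is precompact;
\item every $v\models p$ is a limit of vectors with the chain condition.
\end{enumerate}
When these hold, for every small $M\prec\Mon$ the space $H_p\cap H(M)$ is the orthogonal sum of the closed spans of the sets $q_\alpha(M)$.

For arbitrary $p$, we have $H_p=(H_p\cap\Haf)\oplus(H_p\cap\Hwm)$. The first summand decomposes as in (1), and the second has no nonzero finite-dimensional $W$-invariant subspace.
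\end{theorem}

\begin{proof}
Each of the three conditions says that all realisations of $p$ lie in $\Haf$. For (1) this follows from Lemmas \ref{lem:free} and \ref{lem:sum}, and for (2) from Proposition \ref{prop:reflection}. For (3) it follows from Proposition \ref{prop:chain}, together with the fact that finite sums of free vectors have the chain condition.

We have $H_p\cap H(M)=P_MH_p$. The projection $P_M$ fixes the realisations of $q_\alpha$ which lie in $M$ and kills the others, because they are free. This gives the statement about $M$. The last assertions follow from Lemma \ref{lem:sum} and Proposition \ref{prop:reflection}.
\end{proof}

\subsection{Scatteredness revisited}

Let $\mathcal{P}(p)$ be the weak closure of $p$ in $H$. It is closed in norm, invariant under $\Aut(\Mon)$, and closed under every $P_A$ by Lemma \ref{lem:ext}(1). The set $p$ is \emph{scattered} if $\mathcal{P}(p)$ is locally compact in the norm topology.

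\begin{lemma}\label{lem:discrete}
Let $p$ be scattered and let $v\in\mathcal{P}(p)$. Any norm-convergent sequence of the form $w_n=P_{A_n}v$ is eventually constant.
\end{lemma}

\begin{proof}
Let $w\in\mathcal{P}(p)$ be the limit. Choose $\e>0$ such that the ball $K$ of radius $2\e$ about $w$ in $\mathcal{P}(p)$ is precompact. Suppose that $\|w_n-w\|<\e$. Then $K$ contains all conjugates of $w_n$ over $w$, and also all conjugates of $w$ over $w_n$. So $\bdd(w_n)=\bdd(w)$. By \eqref{eq:base}, $w_n=P_{w_n}v=P_wv$.
\end{proof}

\begin{theorem}\label{thm:scattered}
If $p$ is scattered, then every $v\in\mathcal{P}(p)$ is a finite sum of free vectors. A complete type $\tp(v)$ is scattered if and only if $Wv$ is finite.
\end{theorem}

\begin{proof}
Let $p$ be scattered and let $v\in\mathcal{P}(p)$. A decreasing sequence of projections converges strongly, so $v$ has the chain condition by Lemma \ref{lem:discrete}. Hence $v$ has an expansion \eqref{eq:expansion}. The vectors $P_Cv$, for those $C$ with $v^C\ne0$, are pairwise distinct. They lie in the set of subsums of $\sum v^C$, which is compact. By Lemma \ref{lem:discrete} there are only finitely many of them. This proves the first assertion, and it shows that $Wv$ is finite.

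Conversely, suppose that $Wv$ is finite and $v\ne0$, and let $p=\tp(v)$. Write $v=u_1+\dots+u_n$, where the $u_i$ are free, nonzero and pairwise orthogonal. If $w'\in\mathcal{P}(p)$, then by saturation there is $g\in\Aut(\Mon)$ with $gv-w'\perp H(w')$. So $w'=P_{w'}gv$ is a subsum of $gu_1+\dots+gu_n$.

Fix $w\in\mathcal{P}(p)$, and suppose that $\|w'-w\|\le\frac12\min_i\|u_i\|$. Each term $gu_i$ occurring in $w'$ then belongs to
\[
K_i=\{x\equiv u_i\mid\langle x,w\rangle\ge\tfrac12\|u_i\|^2\}.
\]
The elements of $K_i$ are free and are not killed by $P_w$, so they lie in $\bdd(w)$. As $K_i$ is type-definable over $w$, it is compact. Hence $w$ has a compact neighbourhood in $\mathcal{P}(p)$.
\end{proof}

\noindent\textbf{Remarks:} (1) Theorems \ref{thm:main} and \ref{thm:scattered} contain the decomposition theorem of \cite{CH}. They also show that the type of a vector of $\Haf$ fails to be scattered exactly when its expansion \eqref{eq:expansion} is infinite.

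(2) In \cite{Ch}, $\mathcal{P}(p)$ is ordered by setting $w\le v$ when $w$ is obtained from $v$ by finitely many projections $P_A$. It is asked there whether the supremum of the foundation ranks can exceed $\omega$ when $p$ is scattered. It cannot. A sum of $n$ free vectors has at most $2^n$ elements below it, so every element of $\mathcal{P}(p)$ has finite rank.

\subsection{Theories of finite rank}

\emph{In this subsection $T$ is a simple theory in classical logic. No assumption is made on $H$.}

\medskip

The imaginaries of $T$ in the sense of continuous logic are hyperimaginaries in the classical sense. We use the calculus of forking and $\SU$-rank over hyperimaginaries, as in \cite{HKP} and \cite[Chapters 3 and 5]{Wa}.

\begin{lemma}\label{lem:simple}
If $B\subseteq A$ and $v\in H$ is independent from $A$ over $B$, then $P_Av=P_Bv$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:norm}(1), there is a $B$-indiscernible sequence $(v_i)$ starting at $v$ with pairwise inner products $\|P_Bv\|^2$. By symmetry, $\tp(A/Bv)$ does not divide over $B$. So there is $A'\equiv_{Bv}A$ over which $(v_i)$ is indiscernible. Lemma \ref{lem:norm}(2) gives $\|P_Av\|=\|P_{A'}v\|\le\|P_Bv\|$. Since $H(B)\subseteq H(A)$, the two projections of $v$ are equal.
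\end{proof}

\begin{theorem}\label{thm:finiterank}
Let $T$ be simple and let $H$ be any interpretable Hilbert space in $T$. If $a$ is a finite tuple with $\SU(a)<\omega$, then $H(a)\subseteq\Haf$.

If every finite tuple has finite $\SU$-rank, then $H=\Haf$. In that case every invariant subspace of $H$ is an orthogonal sum of subspaces generated by asymptotically free complete types.
\end{theorem}

\begin{proof}
Let $v\in H(a)$ and let $A_0\supseteq A_1\supseteq\cdots$. The integers $\SU(a/A_n)$ are nondecreasing and bounded by $\SU(a)$, so they are constant from some $N$ on. For $n\ge N$, the tuple $a$ is therefore independent from $A_N$ over $A_n$. The same holds for $v\in\bdd(a)$. By Lemma \ref{lem:simple}, $P_{A_n}v=P_{A_N}v$. So $v$ has the chain condition, and $v\in\Haf$ by Proposition \ref{prop:chain}.

For the second part, take any $v\in H$ and $\e>0$. The vector $v$ is definable over some small set of real elements. By compactness, this set contains a finite tuple $a$ such that all conjugates of $v$ over $a$ are within $\e$ of $v$. Lemma \ref{lem:ext}(1) gives $\|P_av-v\|\le\e$. Since $P_av\in\Haf$ and $\e$ is arbitrary, $v\in\Haf$. Now apply Lemma \ref{lem:sum}.
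\end{proof}

\noindent\textbf{Remark:} By \eqref{eq:expansion}, $P_AP_B=P_{\bdd(A)\cap\bdd(B)}$ on $\Haf$. So every Hilbert space interpretable in an algebraically closed or pseudofinite field is one-based in the sense of \cite{CH,Ch}, although the field itself is not.

\subsection{Values of the inner product, and a counterexample}\label{sub:counter}

\emph{We show that well-ordering is the exact condition on the values of the inner product. The same example shows that Theorem \ref{thm:finiterank} does not extend to rank $\omega$.}

\medskip

Recall that the theory $\DCF$ of differentially closed fields of characteristic $0$ is $\omega$-stable. Its differentially transcendental elements realise a single complete type, which has rank $\omega$.

\begin{theorem}\label{thm:range}
Let $R\subseteq[-1,1]$ be compact, with $1\in R$. The following are equivalent:
\begin{enumerate}
\item $R\cap[0,1]$ is well-ordered;
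\item in every theory, if $p$ is a type-definable set of unit vectors in an interpretable Hilbert space and $\langle x,y\rangle\in R$ for all $x,y\models p$, then $H_p$ is an orthogonal sum of subspaces generated by asymptotically free complete types;
\item the conclusion of (2) holds for all such $p$ in $\DCF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $p$ be as in (2). By Lemma \ref{lem:norm}(1), $\|P_Av\|^2\in R\cap[0,1]$ for all $v\models p$ and all $A$. So $v$ has the chain condition, and (2) follows from Theorem \ref{thm:main}. Clearly (2) implies (3). We now assume that (1) fails and construct a counterexample to (3).

There is a strictly decreasing sequence $1=r_0>r_1>\cdots$ in $R$, with limit $r\in R\cap[0,1)$. Put $s_n=r_n-r$. After passing to a subsequence which retains $r_0$, we have $s_{n+1}\le4^{-n-1}s_n$. Let $\mathcal{T}$ be the rooted tree in which each node of level $n$ has $\lfloor s_n/s_{n+1}\rfloor$ children. Write $\emptyset$ for the root, $|t|$ for the level of $t$, and $N_n$ for the number of nodes of level $n$. Then
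\begin{equation}\label{eq:mass}
N_ns_n\ge s_0\prod_{j\ge1}(1-4^{-j})\ge\tfrac23s_0.
\end{equation}
Choose intervals $I_t\subseteq\Rr$ of length $s_{|t|}$ such that the intervals attached to the children of $t$ are disjoint subsets of $I_t$. We write $|I|$ for Lebesgue measure.

Let $\partial$ be the derivation, and choose distinct integers $m_t$ for $t\ne\emptyset$. Put
\[
L_t=\prod_{\emptyset<t'\le t}(\partial-m_{t'}),\qquad V_t=\ker L_t,\qquad J(z)=\bigcup\{I_t\mid z\in V_t\},
\]
where $L_\emptyset$ is the identity. B\'ezout's identity in $\mathbb{Q}[\partial]$ gives $V_t\cap V_{t'}=V_{t\wedge t'}$. So either $J(z)$ is empty, or $J(z)=I_t$ for the least $t$ with $z\in V_t$.

For each real number $\xi\in I_\emptyset$, the nodes $t$ with $\xi\in I_t$ form a chain. Hence $\{z\mid\xi\in J(z)\}$ is an additive subgroup, and its indicator function, evaluated at $x-y$, is a positive-semidefinite kernel. Integrating over $\xi$, we see that
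\[
\langle v_{x,t},v_{y,t'}\rangle=|I_t\cap I_{t'}\cap J(x-y)|
\]
defines a positive-semidefinite kernel on pairs $(x,t)$, where $x$ is a field element and $t\in\mathcal{T}$. For fixed $t,t'$ it is definable. Indeed, using only nodes of level at most $n$ in the definition of $J$ gives a definable function with finitely many values, and changes the kernel by at most $s_{n+1}$.

Let $H$ be the orthogonal sum of the resulting interpretable Hilbert space and a line spanned by an invariant unit vector $e$. Write $v_x=v_{x,\emptyset}$, and fix a differentially transcendental $x$. Let $p$ be the type of the unit vector $v_x+\sqrt r\,e$. Inner products between realisations of $p$ have the form $|J(z)|+r$, so they belong to $R$. Since $e$ is free, it remains to show that $v_x\notin\Haf$.

\begin{claim}
For every $t\ne\emptyset$, we have $P_{L_tx}v_x=v_{x,t}$.
\end{claim}

\begin{proof}[Proof of claim]
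If $L_ty=L_tx$, then $J(x-y)\supseteq I_t$ and so $v_{y,t}=v_{x,t}$. Hence $v_{x,t}\in H(L_tx)$. Moreover $\langle v_x,v_{x,t}\rangle=\|v_{x,t}\|^2=s_{|t|}$. So it suffices to show that $\|P_{L_tx}v_x\|^2\le s_{|t|}$.

Take distinct solutions $(z_i)_{i<\omega}$ of $\partial z=m_tz$. Each $x+z_i$ is differentially transcendental and has the same image as $x$ under $L_t$. So it is conjugate to $x$ over $L_tx$. For $i\ne j$, the least node $t'$ with $z_i-z_j\in V_{t'}$ is $t$, and therefore $\langle v_{x+z_i},v_{x+z_j}\rangle=s_{|t|}$. Lemma \ref{lem:norm}(2) gives the required bound.
\end{proof}

Suppose that $v_x\in\Haf$, with expansion $\sum_Cv^C$. By the claim and \eqref{eq:expansion}, each $v_{x,t}$ is a subsum of this expansion. The $N_n$ vectors $v_{x,t}$ with $|t|=n$ are pairwise orthogonal, so they use disjoint sets of nonzero terms. Each of these vectors has squared norm $s_n$. By \eqref{eq:mass},
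\[
\sum_{C\,:\,\|v^C\|^2\le s_n}\|v^C\|^2\ge N_ns_n\ge\tfrac23s_0.
\]
The left-hand side tends to $0$ as $n\to\infty$, a contradiction.
\end{proof}

\noindent\textbf{Remarks:} (1) In particular, $\DCF$ interprets a Hilbert space with $H\ne\Haf$. By Theorem \ref{thm:finiterank}, the vectors which are bounded over tuples of finite rank still lie in $\Haf$.

(2) In the example, every $P_Av_x$ is either $0$ or one of the vectors $v_{x,t}$. To see this, take $y\equiv_{\bdd(A)}x$ independent from $x$ over $A$. Lemma \ref{lem:simple} gives $\|P_Av_x\|^2=\langle v_y,v_x\rangle=|J(x-y)|$. If $J(x-y)=I_t$, then $L_tx=L_ty$ lies in $\bdd(A)$, and comparing norms gives $P_Av_x=v_{x,t}$. So the set of all projections $P_Av_x$ is precompact. As $v_x$ determines $x$, this set is also contained in $\bdd(v_x)$. Thus these consequences of one-basedness do not imply the decomposition, and the orbit $Wv$ in Theorem \ref{thm:main} cannot be replaced by the set of projections of $v$.

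\section{Unitary Representations of $\omega$-Categorical Metric Structures}\label{sec:reps}

\emph{We have not attempted to classify the weakly mixing part $\Hwm$. This section shows that even $\omega$-categorical theories in continuous logic have unclassifiable interpretable Hilbert spaces. Here Hilbert spaces are complex and separable, and representations are unitary and continuous.}

\medskip

A topological group $G$ is \emph{Roelcke precompact} if for every neighbourhood $U$ of the identity there is a finite $F$ with $G=UFU$. A Polish group is Roelcke precompact if and only if it is the automorphism group of a separable $\omega$-categorical metric structure \cite{BT}. Every representation of such a group comes from an interpretable Hilbert space, once principal types are added as sorts; see \cite[Lemma 1.1]{Ib21} and \cite[Section 4.3]{CH}. A group is \emph{of type I} if each of its factor representations is a multiple of an irreducible one \cite{BdH}.

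\subsection{A construction with nonsingular transformations}

Let $(X,\mu)$ be the unit interval with Lebesgue measure. We ignore null sets. For a nonsingular bijection $\phi$, write $\phi'$ for its derivative, so that $\mu(\phi E)=\int_E\phi'\,d\mu$. The nonsingular bijections of $X$ form a Polish group $\Aut^*(\mu)$. In this group, $\phi_n\to\id$ if and only if $\|\phi_n'-1\|_1\to0$ and $\mu(\phi_nE\triangle E)\to0$ for every measurable $E$.

For a Polish group $\Gamma$, the measurable maps $X\to\Gamma$ form a Polish group under convergence in measure, and $\Aut^*(\mu)$ acts on it continuously. So the pairs $(\phi,c)$, with $\phi\in\Aut^*(\mu)$ and $c:X\to\Gamma$, form a Polish group under the product
\[
(\psi,b)(\phi,c)=(\psi\phi,(b\circ\phi)c).
\]

\begin{definition}
Let $\Gamma$ be a Polish group and let $\chi:\Gamma\to\Zz$ be a continuous surjective homomorphism. We write $\Gamma^\sharp$ for the closed subgroup of pairs $(\phi,c)$ such that $\phi'=2^{\chi\circ c}$.
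\end{definition}

A \emph{partial element} from $E$ to $E'$ is a nonsingular bijection $\phi:E\to E'$ together with a map $c:E\to\Gamma$ satisfying the same equation.

\begin{lemma}\label{lem:partial}
If $E,E'\subseteq X$ have positive measure and $n\ge0$, there is a partial element $(\phi,c)$ from $E$ to $E'$ with $|\chi\circ c|\ge n$ everywhere.
\end{lemma}

\begin{proof}
Take $k\ge n$ with $2^{-k}<\mu(E')/\mu(E)<2^k$. Split $E$ into $E_+$ and $E_-$ so that $2^k\mu(E_+)+2^{-k}\mu(E_-)=\mu(E')$, and split $E'$ into two sets with these two measures. Map $E_\pm$ onto the corresponding set with constant derivative $2^{\pm k}$, and let $c$ be a constant in $\chi^{-1}(\pm k)$ on $E_\pm$.
\end{proof}

The idea of the next proof is as follows. Where $|\chi\circ c|$ is large, either the source or the target of $\phi$ has small measure, so that $c$ can be altered there by a small perturbation on one side.

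\begin{proposition}\label{prop:rpc}
If $\ker\chi$ is Roelcke precompact, then so is $\Gamma^\sharp$.
\end{proposition}

\begin{proof}
Let $(Q_i)$ be a finite measurable partition of $X$, let $O\subseteq\ker\chi$ be an open neighbourhood of $1$, and let $\e>0$. Call $(\phi,c)\in\Gamma^\sharp$ \emph{good at $x$} if $c(x)\in O$ and $\phi x$ lies in the same $Q_i$ as $x$. Let $U$ be the set of elements which are good outside a set of measure less than $\e$.

We have $\phi'=1$ at good points, so elements of $U$ satisfy $\|\phi'-1\|_1<2\e$, and $\mu(\phi Q\triangle Q)<2\e$ for every union $Q$ of cells. It follows that every neighbourhood of the identity contains a set of this form. It therefore suffices to cover $\Gamma^\sharp$ by finitely many sets $U^2gU^2$.

Fix $n$ with $2^{-n}<\e/2$. The set $\chi^{-1}([-n,n])$ is a finite union of cosets of $\ker\chi$, so it is contained in $OFO$ for a finite $F\subseteq\chi^{-1}([-n,n])$. Call $(\phi,c)$ \emph{reduced} if $c(x)\in F$ whenever $|\chi(c(x))|\le n$.

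Every element $(\phi,c)$ is a reduced element multiplied on both sides by elements of $U$. Indeed, where $|\chi\circ c|\le n$ we can write $c=\alpha\tilde c\beta$ with $\alpha,\beta$ valued in $O$ and $\tilde c$ valued in $F$. Since $O$ is open, $\beta$ can be chosen from a fixed countable dense subset of $O$, so all three maps can be taken measurable. Elsewhere put $\alpha=\beta=1$ and $\tilde c=c$. Then
\[
(\phi,c)=(\id,\alpha\circ\phi^{-1})(\phi,\tilde c)(\id,\beta).
\]

For a reduced element $g=(\phi,c)$, put $X^+=\{\chi\circ c>n\}$ and $X^-=\{\chi\circ c<-n\}$. Note that $\mu(X^+)\le2^{-n}$ and $\mu(\phi X^-)\le2^{-n}$. Partition $X$ into the labelled sets
\[
X^-\cap Q_i,\qquad X^+\cap\phi^{-1}Q_j,\qquad Q_i\cap\phi^{-1}Q_j\cap c^{-1}(f)\quad(f\in F).
\]
The number $m$ of labels does not depend on $g$. Let $\nu$ be the measure which equals $\phi'\mu$ on $X^+$ and $\mu$ elsewhere. Each labelled set has $\nu$-measure at most $1$, and
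\begin{equation}\label{eq:nu}
\mu(E)\le\nu(E),\qquad\mu(\phi E)\le2^n\nu(E)
\end{equation}
for all $E$. Fix $0<\delta<1$ with $2^{n+1}m\delta<\e/2$. Since $[0,1]^m$ is totally bounded, the proposition follows from the next claim.

\begin{claim}
Let $g_1=(\phi_1,c_1)$ and $g_2=(\phi_2,c_2)$ be reduced, with measures $\nu_1$ and $\nu_2$. Suppose that for every label, the measures of the two sets with that label differ by at most $\delta$. Then $g_2\in Ug_1U$.
\end{claim}

\begin{proof}[Proof of claim]
For each label, choose in each of the two labelled sets a subset whose measure is $1-\delta$ times the smaller of the two measures. Let $D_k$ be the union of the subsets chosen for $g_k$. Then
\[
0<\nu_k(X\setminus D_k)\le2m\delta,
\]
and there is a label-preserving isomorphism of measure spaces $\psi:(D_2,\nu_2)\to(D_1,\nu_1)$.

Put $b=1$ on $D_2\setminus X_2^+$ and $b=(c_1\circ\psi)^{-1}c_2$ on $D_2\cap X_2^+$. On the first set $\psi'=1$, and on the second $(\phi_1'\circ\psi)\psi'=\phi_2'$. So $(\psi,b)$ is a partial element from $D_2$ to $D_1$. By Lemma \ref{lem:partial}, it extends to some $h\in\Gamma^\sharp$. This element is good on $D_2\setminus X_2^+$, whose complement has measure at most $2m\delta+2^{-n}<\e$. Hence $h\in U$.

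Let $h'=g_2(g_1h)^{-1}$, and take $x\in D_2\setminus X_2^-$. Then $c_1(\psi x)b(x)=c_2(x)$, and the points $\phi_1\psi x$ and $\phi_2x$ lie in the same $Q_j$. So $h'$ is good at $\phi_1\psi x$. Thus $h'$ is good on $\phi_1(D_1\setminus X_1^-)$. By \eqref{eq:nu}, the complement of this set has measure at most $2^{n+1}m\delta+2^{-n}<\e$. Hence $h'\in U$, and $g_2=h'g_1h$.
\end{proof}

This completes the proof.
\end{proof}

A representation $\sigma$ of $\Gamma$ on $K$ gives a representation $\sigma^\sharp$ of $\Gamma^\sharp$ on $L^2(X,K)=L^2(X)\otimes K$, by
\[
\big(\sigma^\sharp(\phi,c)f\big)(\phi x)=\phi'(x)^{-1/2}\,\sigma(c(x))f(x).
\]
It is continuous, since $\sigma^\sharp(\phi,c)$ is the product of the Koopman operator of $\phi$ and multiplication by $\sigma\circ c$.

\begin{lemma}\label{lem:commutant}
The commutant of $\sigma^\sharp$ consists of the operators $1\otimes B$, where $B$ is in the commutant of $\sigma$.
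\end{lemma}

\begin{proof}
These operators clearly commute with $\sigma^\sharp$. For the converse, let $E$ have positive measure. By Lemma \ref{lem:partial}, there is $g_n=(\phi_n,c_n)$ which is the identity outside $E$ and has $|\chi\circ c_n|\ge n$ on $E$. Then
\[
\int_E(\phi_n')^{1/2}\,d\mu\le2^{-n/2}\int_E(1+\phi_n')\,d\mu\longrightarrow0.
\]
Testing on bounded functions, we find that $\sigma^\sharp(g_n)$ converges weakly to multiplication by the indicator function of $X\setminus E$.

So an operator in the commutant commutes with $L^\infty(X)$, and it is given by a measurable field of operators $B(x)$ on $K$. It commutes with $\sigma^\sharp(\phi,1)$ for an ergodic measure-preserving $\phi$, so $B(x)$ is a constant $B$. Finally, let $\gamma\in\Gamma$. There is a partial element with $c=\gamma$ between two sets of small positive measure, and it extends to an element of $\Gamma^\sharp$ by Lemma \ref{lem:partial}. Hence $B$ commutes with $\sigma(\gamma)$.
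\end{proof}

\subsection{A Roelcke precompact group which is not of type I}

Let $\Tt$ be the circle group, and fix $\lambda\in\Tt$ which is not a root of unity. A \emph{$\lambda$-pair} is a pair of unitary operators $(u,w)$ on a Hilbert space $K$ such that $wuw^{-1}=\lambda u$. These are the representations of an irrational rotation algebra.

\begin{theorem}\label{thm:typeI}
There is a Roelcke precompact Polish group $G$ with the following property. Every $\lambda$-pair $(u,w)$ on $K$ gives a representation $\pi_{u,w}$ of $G$ on $L^2(X^2)\otimes K$, and the intertwiners between two such representations are exactly the operators $1\otimes B$, where $B$ intertwines the two pairs. In particular:
\begin{enumerate}
\item $G$ has a factor representation with no irreducible subrepresentation, so $G$ is not of type I;
\item $G$ has a continuous family $(\pi_z)_{z\in\Tt}$ of irreducible representations such that $\pi_z\simeq\pi_{z'}$ if and only if $z'/z$ is a power of $\lambda$.
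\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma_1=\Tt\times\Zz$, with $\chi$ the second projection. By Proposition \ref{prop:rpc}, $N=\Gamma_1^\sharp$ is Roelcke precompact. The automorphism $\theta(\zeta,k)=(\lambda^k\zeta,k)$ of $\Gamma_1$ preserves $\chi$. So $(\phi,c)\mapsto(\phi,\theta\circ c)$ is an automorphism of the topological group $N$. Use it to form the Polish group $\Gamma_2=N\rtimes\Zz$. The projection $\Gamma_2\to\Zz$ has kernel $N$, so $G=\Gamma_2^\sharp$ is Roelcke precompact by Proposition \ref{prop:rpc} again.

Given a $\lambda$-pair $(u,w)$, define a representation of $\Gamma_1$ by $\sigma_1(\zeta,k)=\zeta u^k$. Then $w\sigma_1(\gamma)w^{-1}=\sigma_1(\theta\gamma)$. So $\sigma_1^\sharp$ extends to a representation $\sigma_2$ of $\Gamma_2$, in which the generator of $\Zz$ acts as $1\otimes w$. Put $\pi_{u,w}=\sigma_2^\sharp$.

By Lemma \ref{lem:commutant}, the commutant of $\sigma_2$ consists of the operators $1\otimes B$ with $B$ commuting with $u$ and $w$. A second application of the lemma gives the same description for $\pi_{u,w}$. The construction respects direct sums, so applying this to the sum of two pairs gives the statement about intertwiners.

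For (1), take $K=\ell^2(\Zz^2)$, with $ue_{k,l}=e_{k+1,l}$ and $we_{k,l}=\lambda^ke_{k,l+1}$. This is the representation of the irrational rotation algebra associated with its trace, and its commutant is a factor of type $\mathrm{II}_1$. So the commutant of $\pi_{u,w}$ is a factor without minimal projections.

For (2), take $K=\ell^2(\Zz)$, with $ue_k=e_{k+1}$ and $w_ze_k=z\lambda^ke_k$. The eigenvalues of $w_z$ are simple and $u$ permutes its eigenlines transitively, so the pair $(u,w_z)$ is irreducible. Equivalent pairs have the same set of eigenvalues $z\lambda^{\Zz}$, and conversely $u^{-1}w_zu=w_{\lambda z}$. Put $\pi_z=\pi_{u,w_z}$. For each $g\in G$, the operator $\pi_z(g)$ depends strongly continuously on $z$, by dominated convergence.
\end{proof}

\begin{corollary}
There is a separable $\omega$-categorical metric structure $M$ such that $\Aut(M)$ is not of type I. There is no Borel assignment of real numbers to the irreducible representations of $\Aut(M)$ which is a complete invariant for equivalence.
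\end{corollary}

\begin{proof}
By \cite{BT}, the group $G$ of Theorem \ref{thm:typeI} has the form $\Aut(M)$. A Borel complete invariant, evaluated on the family $(\pi_z)$, would give a Borel function on $\Tt$ whose fibres are the orbits of rotation by $\lambda$. By ergodicity this function is constant almost everywhere, which is impossible since the orbits are countable.
\end{proof}

\end{document}
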